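\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Fluctuations for nonlinear hypoelliptic diffusion bridges]
{Small-time fluctuations for nonlinear hypoelliptic diffusion bridges of weak H\"ormander type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove small-time limit theorems for the bridges of nonlinear diffusions under a weak H\"ormander condition. For fixed endpoints we treat a graded class which contains all linear models and the Langevin diffusions of Riemannian metrics. We obtain Gaussian fluctuations about the minimal path outside the cut locus and, after conditioning on the midpoint, also on the cut locus. For arbitrary smooth vector fields we obtain limit theorems, on every intermediate power scale, for endpoints which approach the flow of the drift. For fixed endpoints the H\"ormander condition alone is not enough: a bounded smooth perturbation of a linear drift can destroy the law of large numbers on an open set of endpoints.
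\end{abstract}

\maketitle

\section{Introduction}

Under the strong H\"ormander condition, the small-time fluctuations of a diffusion bridge were found by Bailleul, Mesnager and Norris~\cite{BMN} outside the cut locus and by Habermann~\cite{loops} on the diagonal. Much less is known when the drift is needed to spread the noise. Habermann~\cite{model} solved the case of constant diffusivity and linear drift, where the bridge is an explicit Gaussian process, and proposed the general weak H\"ormander case as the goal. This paper treats nonlinear equations.

Earlier nonlinear results concern mainly the heat kernel. Kolokoltsov~\cite{Kol} developed WKB asymptotics for his regular degenerate diffusions, which are essentially the graded class below. See also~\cite{AHK,Leb} for the stochastic geodesic flow near the diagonal, and~\cite{DFJV} for small noise expansions of densities. At the scale of typical fluctuations, Paoli~\cite{Paoli} studied the diagonal, Pigato~\cite{Pigato} chains of equations, and Colin de Verdi\`ere, Hillairet and Tr\'elat~\cite{CHT} the strong H\"ormander case. Franchi~\cite{Franchi} and Perruchaud~\cite{Per} analysed planar kinetic Brownian motion, and the general link between the bracket filtration and the kernel is described in~\cite{Per} as conjectural. F\"oldes and Herzog~\cite{FH} obtained scaling limits for unconditioned processes.

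Let $X_0,X_1,\dots,X_m$ be smooth vector fields on $\R^d$, and set
\[
\lo=X_0+\frac12\sum_{i=1}^mX_i^2\;.
\]
We assume the weak H\"ormander condition: $X_1,\dots,X_m$ and their iterated brackets with $X_0,\dots,X_m$ span $\R^d$ at every point. Let $p(t,x,y)$ be the transition density of the associated diffusion, which may explode. Let $(x^\eps_t)_{t\in[0,1]}$ start from $x$ and have generator $\eps\lo$. If $p(\eps,x,y)>0$, let $z^\eps$ be this process conditioned on $x_1^\eps=y$, see Lemma~\ref{exist}.

The limits are described by control problems. A \emph{system} is a family $Y=(Y_0,\dots,Y_m)$ of smooth, possibly time-dependent, vector fields on $\R^d$. Given $a\in\R^d$, a control $h\in H=L^2([0,1],\R^m)$ has energy $\frac12\|h\|^2$ and drives the path $\gamma(h)$ with
\[
\dot\gamma_t=Y_0(t,\gamma_t)+\sum_{i=1}^m h^i_tY_i(t,\gamma_t)\;,\qquad\gamma_0=a\;.
\]
Set $G(h)=\gamma_1(h)$. Let $I$ be the infimum of the energy on $G^{-1}(b)$, and let $\mm$ be the set of paths of the minimal controls. We call $(a,b)$ \emph{confined} if $I<\infty$ and, for some $I'>I$, all controls of energy at most $I'$ drive paths which exist up to time $1$ and stay in one compact set. This is a completeness condition.

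A control $h$ is \emph{regular} if $\mathrm dG(h)$ is onto. A regular minimal control satisfies $h=\mathrm dG(h)^*\lambda$ for a unique $\lambda\in\R^d$, and its second variation is
\[
Q(k)=\|k\|^2-\langle\lambda,\mathrm d^2G(h)(k,k)\rangle\;,\qquad k\in H\;.
\]
As in~\cite{BMN}, we say that a confined pair $(a,b)$ lies \emph{outside the cut locus} if the minimal control $h$ is unique and regular, and $Q$ is positive definite on $\ker\mathrm dG(h)$. We then write $v(k)=\mathrm d\gamma(h)k$, and $F$ for the centred continuous Gaussian process such that
\begin{equation}\label{defF}
\E[\ell(F)^2]=\sup\{\ell(v(k))^2\colon k\in\ker\mathrm dG(h),\ Q(k)\le1\}
\end{equation}
for all continuous linear functionals $\ell$ on path space. It is constructed in Section~\ref{sec:small}. Finally, $\phi^\eps$ denotes the minimal path from $x$ to $y$ for the system $(\eps X_0,X_1,\dots,X_m)$. Whenever it appears in a theorem, its existence and uniqueness for small $\eps$ are part of the claim.

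We begin with fixed endpoints. Write $x=(x^1,\dots,x^n)\in\R^{r_1}\times\dots\times\R^{r_n}=\R^d$ and give $x^k$ the degree $n-k$. A function has \emph{degree at most $l$} if it is a polynomial in $x^1,\dots,x^{n-1}$ of weighted degree at most $l$ whose coefficients are arbitrary smooth functions of $x^n$. We call $\lo$ \emph{graded} if the following hold.
\begin{itemize}
\item[(G1)] Only the first blocks of $X_1,\dots,X_m$ are non-zero, and they form a matrix $\sigma(x^n)$ of rank $r_1$.
\item[(G2)] The $k$th block of $X_0$ has degree at most $n-k+1$. For $k\ge2$, the coefficient $A_k(x^n)$ of $x^{k-1}$ in this block has rank $r_k$.
\end{itemize}
The \emph{principal part} $\hat X_0$ keeps the terms of degree exactly $n-k+1$ in the $k$th block. Let $D_\eps$ multiply the $k$th block by $\eps^{k-1}$, and set $\Delta_\eps=\eps^{n-1}D_\eps^{-1}$. To $x,y\in\R^d$ we attach the control problem with
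\[
Y=(\hat X_0,X_1,\dots,X_m)\;,\qquad a=(0,\dots,0,x^n)\;,\qquad b=(0,\dots,0,y^n)\;.
\]
Here $I$ is always finite. So every pair is confined if controls of bounded energy drive bounded paths.

\begin{thm}\label{LLN}
Let $\lo$ be graded and let $(a,b)$ be confined. Then, as $\eps\to0$,
\[
\eps^{2n-1}\log p(\eps,x,y)\to-I\;,
\]
and the uniform distance from $\Delta_\eps z^\eps$ to $\mm$ tends to zero in probability.
\end{thm}

\begin{thm}\label{CLT}
Let $\lo$ be graded and let $(a,b)$ be confined.
\begin{itemize}
\item[(a)] If $(a,b)$ lies outside the cut locus, then $\eps^{-1/2}D_\eps^{-1}(z^\eps-\phi^\eps)$ converges weakly to $F$. With $E_\eps$ the energy of $\phi^\eps$ and some $c>0$,
\[
p(\eps,x,y)=(c+o(1))\,\eps^{-d/2}(\det D_\eps)^{-1}\exp(-E_\eps/\eps)\;.
\]
\item[(b)] In all cases, for every $\zeta\in\mm_{1/2}=\{\gamma_{1/2}\colon\gamma\in\mm\}$, the pairs $(a,\zeta)$ on $[0,\frac12]$ and $(\zeta,b)$ on $[\frac12,1]$ lie outside the cut locus. Let $F^\zeta$ consist of the two corresponding Gaussian processes, taken independent. Let $\psi^\eps$ consist of the two minimal paths for $(\eps X_0,X_1,\dots,X_m)$ from $x$ to $z^\eps_{1/2}$ and from $z^\eps_{1/2}$ to $y$, which are unique with probability tending to one. Along every sequence $\eps\to0$ on which $\Delta_\eps z^\eps_{1/2}$ converges in law, say to $\zeta$,
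\[
\left(\Delta_\eps z^\eps_{1/2},\ \eps^{-1/2}D_\eps^{-1}(z^\eps-\psi^\eps)\right)\to(\zeta,F^\zeta)\quad\text{weakly}\;.
\]
\end{itemize}
\end{thm}

By Theorem~\ref{LLN}, every sequence has a subsequence as in~(b), and $\zeta\in\mm_{1/2}$ almost surely.

\begin{cor}\label{linear}
Let $\lo$ be graded.
\begin{itemize}
\item[(a)] If $(X_1,\dots,X_m)=B$ is constant and $\hat X_0(x)=\hat Ax$ is linear, then, for all $x,y\in\R^d$, the process $\eps^{-1/2}D_\eps^{-1}(z^\eps-\phi^\eps)$ converges weakly to $\int_0^te^{(t-s)\hat A}B\dd W_s$ conditioned to vanish at time $1$, where $W$ is a Brownian motion.
\item[(b)] In general, Theorem~\ref{CLT}(a) applies whenever $y^n$ is close enough to $x^n$.
\end{itemize}
\end{cor}

In the basis used in~\cite{model}, every linear model with the Kalman rank condition is graded. So Corollary~\ref{linear}(a) contains Theorems~1.1 and~1.2 of~\cite{model}. It also shows that the limit found there survives the addition of any terms of degree at most $n-k$ to the $k$th block of the drift, with no growth condition in $x^n$. Terms of degree $n-k+1$ can change the limit, see Section~\ref{sec:quad}.

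We now drop the graded structure. Fix $x\in\R^d$ and $\theta\in(0,\frac12]$. Give $X_0$ the weight $1$, give $X_1,\dots,X_m$ the weight $\theta$, and add weights in brackets. Among the vector fields in the H\"ormander condition choose $U_1,\dots,U_d$, of weights $w_1\le\dots\le w_d$, such that, for each $w$, the vectors $U_j(x)$ with $w_j\le w$ form a basis of the span at $x$ of all those fields of weight at most $w$. Using flows, define the charts
\begin{equation}\label{chart}
\Psi^\eps_t(z)=\exp(\eps^{w_d}z_dU_d)\circ\dots\circ\exp(\eps^{w_1}z_1U_1)\circ\exp(\eps tX_0)(x)\;.
\end{equation}
By Lemma~\ref{nilp}, in these charts $\pt_t+\eps X_0$ and $\eps^\theta X_i$ converge to polynomial vector fields $\pt_t+Y_0$ and $Y_i$. Let $b_\eps\to b$ in $\R^d$, and let $Z^\eps$ be the bridge from $x$ to $y_\eps=\Psi_1^\eps(b_\eps)$, read in these charts. The proof shows that it stays in their domain with probability tending to one.

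\begin{thm}\label{general}
Assume only the weak H\"ormander condition.
\begin{itemize}
\item[(a)] Let $\theta=\frac12$, and let $\hat p$ be the density at time $1$ of the diffusion with generator $Y_0+\frac12\sum_iY_i^2$ started from $0$. Then
\[
\eps^{w_1+\dots+w_d}\,|\det(U_1(x),\dots,U_d(x))|\;p(\eps,x,y_\eps)\to\hat p(b)\;.
\]
If $\hat p(b)>0$, then $Z^\eps$ converges weakly to the bridge of that diffusion from $0$ to $b$.
\item[(b)] Let $\theta<\frac12$. If some minimal control from $0$ to $b$ for $Y$ is regular, then $\eps^{1-2\theta}\log p(\eps,x,y_\eps)\to-I$ and $\dist(Z^\eps,\mm)\to0$ in probability. If $(0,b)$ lies outside the cut locus, then $\eps^{\theta-1/2}(Z^\eps_t-(\Psi^\eps_t)^{-1}(\phi^\eps_t))_{t\in[0,1]}$ converges weakly to $F$.
\end{itemize}
\end{thm}

The point $x$ need not be an equilibrium of the drift, and no rank is assumed to be constant. One would like to have a theorem in this generality for fixed endpoints, at least for generic ones. This is impossible.

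\begin{thm}\label{counter}
There is a diffusion in $\R^5$ with constant diffusion matrix $B$ and drift $Ax+B\beta(x)$, where $(A,B)$ satisfies the Kalman rank condition and $\beta$ is bounded with bounded derivatives of all orders, which satisfies the weak H\"ormander condition and has the following property. For all $(x,y)$ in a non-empty open set, there are no deterministic continuous paths $\varphi^\eps$ with $\|z^\eps-\varphi^\eps\|_\infty\to0$ in probability.
\end{thm}

Thus fixed endpoints require a condition at infinity, though we do not claim that (G1) and (G2) are the weakest one. Theorem~\ref{general} does not identify the bridge when $\hat p(b)=0$ or when no minimal control is regular. The phenomena of Ben Arous and L\'eandre~\cite{BAL} belong to these cases.

All the limit theorems come from one analysis of bridges whose coefficients converge locally. It combines several known ideas: localisation by excursions~\cite{Az}, polynomial bounds on the Malliavin matrix~\cite{KS}, the Fourier argument of~\cite{BMN,loops}, and a change of drift by a solution of the Hamilton--Jacobi equation~\cite{FS}. Splitting at the midpoint goes back to Molchanov~\cite{Mol}, see also~\cite{BBN}.

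Section~\ref{sec:bridge} constructs and localises the bridges. Section~\ref{sec:small} proves the limit theorems. Section~\ref{sec:ex} contains examples, among them the Riemannian Langevin diffusion, and the proof of Theorem~\ref{counter}.

\section{Diffusion bridges in rescaled coordinates}\label{sec:bridge}

Let $\eps\to0$ along a sequence. A \emph{rescaling} consists of numbers $\eta=\eta_\eps\in(0,1]$ and time-dependent charts $z\mapsto\Psi^\eps_t(z)$ with the following properties. Their domains eventually contain every compact subset of $[0,1]\times\R^d$. In these charts, $\pt_t+\eps X_0$ and $\sqrt\eps X_i$ become $\pt_t+Y_0^\eps$ and $\eta Y_i^\eps$, where $Y^\eps$ converges locally uniformly, with all derivatives, to a system $Y$. The fields $Y_1,\dots,Y_m$ and their iterated brackets with $\pt_t+Y_0,Y_1,\dots,Y_m$ span $\R^d$ everywhere.

We write $Z_t$ for the coordinates of $x_t^\eps$, and $Z_t=\infty$ outside the chart. Inside the chart,
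\begin{equation}\label{sde}
\mathrm dZ_t=Y_0^\eps(t,Z_t)\dd t+\eta\sum_{i=1}^mY_i^\eps(t,Z_t)\circ\mathrm dW^i_t\;.
\end{equation}
The endpoints of the bridge may depend on $\eps$, and we assume that their coordinates satisfy $a_\eps\to a$ and $b_\eps\to b$. Constants do not depend on $\eps$, which is always taken small enough. To \emph{cut off} a system means to multiply it by a fixed smooth function of compact support which equals one on a given ball. The lemmas of this section also apply to one fixed diffusion, regarded as a constant sequence with $\eta=1$.

We use standard facts of Malliavin calculus~\cite[Chapter~2]{Nua}. If the coefficients of a stochastic differential equation are bounded at the origin and have bounded derivatives of each positive order, then all Sobolev norms of the increments over $[s,t]$ are $O(|t-s|^{1/2})$, and the Jacobian and its inverse have all moments. The constants depend only on these bounds. Moreover, the weights in the integration by parts formula are bounded polynomially by Sobolev norms and by moments of the inverse Malliavin matrix.

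The first lemma is a time-dependent form of an estimate in~\cite{KS}.

\begin{lemma}\label{mall}
Let $V_0,\dots,V_m$ be a system which is bounded together with all its derivatives. Let $\mathcal V$ list $V_1,\dots,V_m$ and their iterated brackets with $\pt_t+V_0,V_1,\dots,V_m$ of length at most $L$. Suppose that $\sum_{V\in\mathcal V}\langle e,V(0,z)\rangle^2\ge\kappa$ for all unit vectors $e$, where $\kappa\in(0,1]$. Then the Malliavin matrix $\Lambda$ at time $1$ of
\[
\mathrm dZ=V_0\dd t+\sum_iV_i\circ\mathrm dW^i\;,\qquad Z_0=z\;,
\]
satisfies $\E\|\Lambda^{-1}\|^q\le C\kappa^{-N}$ for each $q\ge 1$. Here $C$ and $N$ depend only on $d,m,L,q$ and the bounds on the system.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian and set $R^V_t=\langle e,J_t^{-1}V(t,Z_t)\rangle$. Then $\Lambda=J_1\tilde\Lambda J_1^*$ with $\langle e,\tilde\Lambda e\rangle=\sum_{i\ge1}\int_0^1(R_t^{V_i})^2\dd t$, and
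\[
\mathrm dR^V=\Big(R^{[\pt_t+V_0,V]}+\frac12\sum_iR^{[V_i,[V_i,V]]}\Big)\dd t+\sum_iR^{[V_i,V]}\dd W^i\;.
\]
All these processes have uniformly bounded moments. For such a process $R$, with drift $\alpha$ and diffusion coefficient $\beta$, Norris' lemma~\cite[Lemma~2.3.2]{Nua} gives
\[
\pr\Big(\int_0^1R^2\dd t<\delta^9,\ \int_0^1(\alpha^2+|\beta|^2)\dd t\ge\delta\Big)\le C_q\delta^q\quad\text{for all }q\;.
\]
Apply this to $R^V$ and to $R^{[V_i,V]}$, and use induction on the length of $V$. We obtain $s>0$ such that, for small $\delta$ and outside an event of probability at most $C_q\delta^q$, the inequality $\langle e,\tilde\Lambda e\rangle\le\delta$ implies $\int_0^1\Sigma_t\dd t\le\delta^{2s}$, where $\Sigma_t=\sum_{V\in\mathcal V}(R^V_t)^2$.

Let $[\Sigma]$ be the $\frac13$-H\"older seminorm of $\Sigma$, which has uniformly bounded moments. Since $\Sigma_0\ge\kappa$,
\[
\int_0^1\Sigma_t\dd t\ge\min\left(\frac\kappa2,\frac{\kappa^4}{16[\Sigma]^3}\right).
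\]
If $\delta^s\le\kappa^4/16$, the two inequalities force $[\Sigma]^3\ge\delta^{-s}$. Hence $\pr(\langle e,\tilde\Lambda e\rangle\le\delta)\le C_q\delta^q$ for all $q$ and all $\delta\le c\kappa^{4/s}$. On the event $\|\tilde\Lambda\|\le1/\delta$, a $\delta^2$-net of the unit sphere transfers this bound to the least eigenvalue of $\tilde\Lambda$, with a smaller $c$. Integrating over $\delta$ proves the claim.
\end{proof}

The next estimate needs no information on the coefficients away from the final point. Write $\ball_r$ for the open ball of radius $r$ about $b$.

\begin{lemma}\label{return}
For $r\in(0,1]$ there are $c,C,N,\tau_0>0$ such that, for all $\tau\le\tau_0$, all probability densities $\rho$ supported in $\ball_{r/4}$ and all events $E$ determined by time $1-\tau$,
\begin{align}
\E[\rho(Z_1);\,Z_t\notin\ball_r\text{ for some }t\in[1-\tau,1]]&\le C\exp(-c/(\eta^2\tau))\;,\label{ret1}\\
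\E[\rho(Z_1);\,E,\ Z_t\in\ball_r\text{ for all }t\in[1-\tau,1]]&\le C(\eta\tau)^{-N}\pr(E)\;.\label{ret2}
\end{align}
\end{lemma}

\begin{proof}
Cut off $Y^\eps$ outside $\ball_2$, and let $g$ be the density at time $1$ of the resulting diffusion $Z'$ started from $z\in\ball_r$ at time $1-s$. After mapping $[1-s,1]$ onto $[0,1]$, Lemma~\ref{mall} applies with a fixed $L$ and $\kappa=c(\eta s)^{2L}$. Integration by parts gives $g\le C(\eta s)^{-N}$. With the Markov property, this proves~\eqref{ret2}.

For $s\le\tau_0$ with $\tau_0$ small, the exponential martingale inequality gives
\begin{equation}\label{exit}
\pr\Big(\sup_t|Z'_t-z|\ge r/8\Big)\le C\exp(-c/(\eta^2s))\le\tfrac12\;.
\end{equation}
Suppose that $|w-z|\ge r/4$. Insert a bump function of radius $r/8$ about $w$ in the integration by parts formula and use the Cauchy--Schwarz inequality. With new constants, this yields
\begin{equation}\label{off}
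g(w)\le C(\eta s)^{-N}\exp(-2c/(\eta^2s))\le C'\exp(-c/(\eta^2s))\;.
\end{equation}
Let $S_1$ be the first time from $1-\tau$ on at which $Z\notin\ball_r$. Let $T_j$ be the first time after $S_j$ at which $|Z-b|=r/2$, and let $S_{j+1}$ be the next exit time from $\ball_r$. By~\eqref{exit}, $\pr(T_j<1)\le2^{1-j}$. On the event in~\eqref{ret1}, if $\rho(Z_1)>0$, then $T_j<1<S_{j+1}$ for some $j$. Apply the strong Markov property at $T_j$, use~\eqref{off}, and sum over $j$.
\end{proof}

In the next lemma, $\pi$ is the projection of $\R^d\times\R^{d'}$ onto $\R^d$, and $\rho_\delta$ is a continuous probability density supported within distance $\delta$ of the point at which we condition.

\begin{lemma}\label{local}
Let $\xi^\eps$ and $\xi$ be continuous processes in $\R^d\times\R^{d'}$ on Wiener space, with deterministic initial values, such that $\xi_t^\eps\to\xi_t$ in probability for all $t$. Suppose that, uniformly in $\eps$, each Sobolev norm of $\xi^\eps_t-\xi_s^\eps$ is $O(|t-s|^{1/2})$ and each moment of the inverse Malliavin matrix of $\pi\xi^\eps_1$ is bounded. Condition at points $\beta_\eps\to\beta$. Then the measures $f\mapsto\E[f(\xi^\eps)\rho_\delta(\pi\xi_1^\eps)]$ converge weakly as $\delta\to0$ to a measure $N^\eps$, and $N^\eps$ converges weakly to the corresponding measure $N$ for $\xi$ and $\beta$.
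\end{lemma}

\begin{proof}
Let $f$ be a smooth function of finitely many values of the path, bounded with bounded derivatives, or let $f(\omega)=|\omega_t-\omega_s|^4$. Integration by parts gives
\[
\left|\E\left[f(\xi^\eps)e^{i\langle\zeta,\pi\xi_1^\eps\rangle}\right]\right|\le C_f(1+|\zeta|)^{-d-1}\;,
\]
with $C_f\le C|t-s|^2$ in the second case. The bound passes to $\xi$. By Fourier inversion and dominated convergence, the finite-dimensional distributions converge as $\delta\to0$, and then as $\eps\to0$. The second choice of $f$ gives Kolmogorov's tightness criterion, uniformly in $\delta$ and $\eps$.
\end{proof}

We now condition at $b_\eps$ and set $M_\delta^\eps(f)=\E[f(Z)\rho_\delta(Z_1)]$, where exploded paths contribute zero.

\begin{lemma}\label{exist}
As $\delta\to0$, the measures $M^\eps_\delta$ converge weakly to a measure $M^\eps$ which does not depend on the choice of $\rho_\delta$. If $\eta=1$ and the diffusion of $Y$ started from $a$ does not explode, then $M^\eps$ converges weakly to the corresponding measure for $Y$, $a$ and $b$.
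\end{lemma}

\begin{proof}
Let $\eta=1$. Let $\chi_R$ be a continuous function on path space, with values in $[0,1]$, equal to $1$ for $\|\omega\|_\infty\le R-1$ and to $0$ for $\|\omega\|_\infty\ge R$. The quantity $M_\delta^\eps(\chi_Rf)$ involves only a cut-off diffusion. By Lemmas~\ref{mall} and~\ref{local}, it converges as $\delta\to0$, and then as $\eps\to0$. For $R>|b|+2$, Lemma~\ref{return} gives
\[
M_\delta^\eps(1-\chi_R)\le Ce^{-c/\tau}+C\tau^{-N}\pr\Big(\sup_{t\le1-\tau}|Z_t|>R-1,\ Z_{1-\tau}\in\ball_1\Big)\;.
\]
For one fixed diffusion in global coordinates, the last probability tends to zero as $R\to\infty$. Letting $R\to\infty$ and then $\tau\to0$ proves the first claim, for $x^\eps$ in the original coordinates and hence in any chart, and also for the diffusion of $Y$. For the second claim, the upper limit of that probability as $\eps\to0$ is at most the probability that the diffusion of $Y$ reaches $\{|z|\ge R-1\}$. We conclude in the same way.
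\end{proof}

The total mass of $M^\eps$ is
\begin{equation}\label{mass}
\bar p_\eps=p(\eps,x,y)\,|\det\mathrm d\Psi_1^\eps(b_\eps)|\;,
\end{equation}
and $M^\eps/\bar p_\eps$ is the law of the bridge.

\section{Small-time analysis for the diffusion bridge}\label{sec:small}

We keep a rescaling and first record two facts on the control problem for a confined pair $(a,b)$. The first follows from Gronwall's inequality and the Arzel\`a--Ascoli theorem.

\smallskip
(K) \emph{Controls of energy at most $I'$ drive paths for $Y^\eps$ from $a_\eps$ which stay in a fixed compact set. If such controls converge weakly to $h$, the paths converge uniformly to $\gamma(h)$.}
\smallskip

The same holds with $Y$ in place of $Y^\eps$. In particular, $\mm$ is non-empty and compact.

For a control $h$ with path $\gamma$, let $\lambda_t$ solve the adjoint equation
\[
\dot\lambda_t=-\Big(\nabla Y_0+\sum_ih^i_t\nabla Y_i\Big)(t,\gamma_t)^*\lambda_t\;,\qquad\lambda_1=\lambda\;.
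\]
Then $(\mathrm dG(h)^*\lambda)^i_t=\langle\lambda_t,Y_i(t,\gamma_t)\rangle$. So the solutions of $h=\mathrm dG(h)^*\lambda$ correspond to the solutions $(\gamma_t,\lambda_t)$ with $\gamma_0=a$ of Hamilton's equations for
\[
\langle\lambda,Y_0(t,z)\rangle+\frac12\sum_i\langle\lambda,Y_i(t,z)\rangle^2\;.
\]
In particular, a regular minimal control is smooth. Linearising at such a control gives the second fact.

\smallskip
(J) \emph{The pairs $(k,\mu)$ with $Q(k,\cdot)=\langle\mu,\mathrm dG(h)\,\cdot\,\rangle$ correspond to the solutions $(v_t,\mu_t)$ of the linearised Hamiltonian equations with $v_0=0$. Here $v=v(k)$, $\mu_1=\mu$, and $k^i$ is the variation of $\langle\lambda_t,Y_i(t,\gamma_t)\rangle$. The same holds on $[s,1]$, for controls supported there and $v_s=0$.}
\smallskip

We also note that, with $v=v(k)$,
\begin{equation}\label{hess}
Q(k)=\|k\|^2-\int_0^1\Big\langle\lambda_t,\Big(\nabla^2Y_0+\sum_ih^i\nabla^2Y_i\Big)(v,v)+2\sum_ik^i\nabla Y_i\,v\Big\rangle\dd t\;.
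\end{equation}
The integral is sequentially weakly continuous in $k$, because $k\mapsto v(k)$ is a compact map into the continuous paths.

\begin{lemma}\label{HJ}
Let $(a,b)$ lie outside the cut locus, with minimal control $h$ and path $\gamma$. Then $Y^\eps$ has a unique minimal control $h^\eps$ from $a_\eps$ to $b_\eps$, and $h^\eps\to h$ uniformly. Let $\gamma^\eps$ be its path and $I_\eps$ its energy. On a fixed tube about $\gamma$ there are smooth functions $S^\eps$, converging with all derivatives to a function $S$, such that $u_i^\eps=Y_i^\eps S^\eps$ satisfies
\begin{equation}\label{hj}
(\pt_t+Y_0^\eps)S^\eps+\tfrac12|u^\eps|^2=0\;,\qquad u^\eps(t,\gamma_t^\eps)=h_t^\eps\;,
\end{equation}
and $I_\eps=S^\eps(1,b_\eps)-S^\eps(0,a_\eps)$. With $u_i=Y_iS$, we have
\begin{equation}\label{square}
Q(k)=\int_0^1|k_t-\nabla u(t,\gamma_t)v_t(k)|^2\dd t\quad\text{for }k\in\ker\mathrm dG(h)\;.
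\end{equation}
\end{lemma}

\begin{proof}
There is $K>0$ such that
\begin{equation}\label{penal}
Q(k)+K|\mathrm dG(h)k|^2>0\quad\text{for all }k\ne0\;.
\end{equation}
Otherwise there are unit vectors $k_j$ with $Q(k_j)+j|\mathrm dG(h)k_j|^2\le0$. By~\eqref{hess}, a weak limit point $k$ is non-zero, lies in $\ker\mathrm dG(h)$ and has $Q(k)\le0$, a contradiction.

Run the Hamiltonian flow backwards from $(b,\lambda')$ at time $1$. Its position at time $0$, as a function of $\lambda'$, has an invertible derivative at $\lambda$. Indeed, by~(J), an element $\mu$ of the kernel gives $k\in\ker\mathrm dG(h)$ with $Q(k)=0$. Hence $k=0$, and $\mu=0$ by regularity. So there are $\lambda_\eps\to\lambda$ such that the backward flow for $Y^\eps$ from $(b_\eps,\lambda_\eps)$ reaches $a_\eps$ at time $0$. This defines $\gamma^\eps$ and $h^\eps$.

We solve the equation in~\eqref{hj} by characteristics, with
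\[
S^\eps(1,z)=\langle\lambda_\eps,z-b_\eps\rangle-\tfrac K2|z-b_\eps|^2\;.
\]
For the limit system, the position at time $s$ of the characteristic ending at $z$ has an invertible derivative at $z=b$. Indeed, by~(J), an element $w$ of the kernel gives a control $k$ on $[s,1]$ with $\mathrm dG(h)k=w$ and $Q(k)=-K|w|^2$. Then~\eqref{penal} yields $k=0$ and $w=0$. By the inverse function theorem, uniformly in $s$ and $\eps$, the characteristics ending near $b$ cover a fixed tube about $\gamma$ exactly once. This gives $S^\eps$, its convergence and~\eqref{hj}.

If a control $h'$ drives a path $\gamma'$ for $Y^\eps$ inside the tube, then~\eqref{hj} implies
\begin{equation}\label{weier}
\tfrac12\|h'\|^2=S^\eps(1,\gamma_1')-S^\eps(0,\gamma_0')+\tfrac12\int_0^1|h'_t-u^\eps(t,\gamma'_t)|^2\dd t\;.
\end{equation}
So $h^\eps$ is the unique minimal control among those whose paths stay in the tube. By~(K) and the uniqueness of $h$, every path from $a_\eps$ to $b_\eps$ of energy at most $I_\eps$ stays in the tube once $\eps$ is small. Finally, differentiating the limit version of~\eqref{weier} twice along $h+sk$ gives~\eqref{square}.
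\end{proof}

\begin{propn}\label{main}
Suppose that $\eta\to0$ and that $(a,b)$ is confined.
\begin{itemize}
\item[(a)] If some minimal control is regular, then $\eta^2\log\bar p_\eps\to-I$, and $\dist(Z,\mm)\to0$ in probability under the law of the bridge.
\item[(b)] If $(a,b)$ lies outside the cut locus, then $\bar p_\eps=(c+o(1))\eta^{-d}\exp(-I_\eps/\eta^2)$ for some $c>0$, and $\eta^{-1}(Z-\gamma^\eps)$ converges weakly to $F$ under the law of the bridge.
\end{itemize}
\end{propn}

\begin{proof}
Fix a ball which contains $\ball_2$ and a neighbourhood of the compact set in~(K). Until $Z$ leaves this ball, we may replace $Y^\eps$ by its cut-off outside it.

\emph{Step 1. Upper bounds.} We show that, for every $\alpha>0$,
\begin{equation}\label{upper}
\limsup_{\eps\to0}\eta^2\log M^\eps(\dist(Z,\mm)>\alpha)<-I\;,\qquad\limsup_{\eps\to0}\eta^2\log\bar p_\eps\le-I\;.
\end{equation}
Let $\mathcal C$ be the closed set of paths on $[0,1-\tau]$ which end in the closure of $\ball_r$ and have distance at least $\alpha$ from the restriction of every path in $\mm$. There is $c_0\in(0,I'-I)$ such that, for all small $r$ and $\tau$, every control for $Y$ whose path lies in $\mathcal C$ has energy at least $I+c_0$. If not, extend a sequence of counterexamples by zero. By~(K), their paths converge along a subsequence to an element of $\mm$, which is absurd.

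Fix such an $r<\alpha/2$. Take $\tau$ so small that the paths in $\mm$ stay in $\ball_r$ during $[1-\tau,1]$, and that $c/\tau>I+c_0$ in~\eqref{ret1}. If $\dist(Z,\mm)>\alpha$ and $Z$ stays in $\ball_r$ during $[1-\tau,1]$, then $Z|_{[0,1-\tau]}\in\mathcal C$ or $Z$ leaves the fixed ball by time $1-\tau$. Call this event $E$.

We use the Freidlin--Wentzell upper bound for converging coefficients~\cite{BC}. It states that, for bounded and uniformly Lipschitz coefficients which converge uniformly, and converging initial points, $\limsup\eta^2\log\pr$ of a closed set of paths is at most minus the infimum of the energy on that set for the limit system. Applied to the cut-off equation, it gives $\limsup\eta^2\log\pr(E)\le-I-c_0$. Lemma~\ref{return} now gives the first bound in~\eqref{upper} for $M_\delta^\eps$, uniformly in small $\delta$. As the event is open, the bound passes to $M^\eps$. If we drop the distance condition from $\mathcal C$, the same argument works with any number below $I$ in place of $I+c_0$. This gives the second bound.

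\emph{Step 2. Change of drift.} From now on $Y^\eps$ is cut off. Let $u^\eps\to u$ be bounded $\R^m$-valued functions of $(t,z)$, converging uniformly with all derivatives, and set $V^\eps=Y_0^\eps+\sum_iu^\eps_iY_i^\eps$, with limit $V$. Suppose that the integral curve $\gamma^\eps$ of $V^\eps$ from $a_\eps$ ends at $b_\eps$, and that its limit $\gamma$ is the path of a regular minimal control $h_t=u(t,\gamma_t)$. Define
\[
\frac{\mathrm d\tilde\pr}{\mathrm d\pr}=\exp\Big(\frac1\eta\int_0^1u^\eps(t,Z_t)\dd W_t-\frac1{2\eta^2}\int_0^1|u^\eps(t,Z_t)|^2\dd t\Big)\;.
\]
Under $\tilde\pr$, the process $Z$ solves~\eqref{sde} with $V^\eps$ in place of $Y_0^\eps$ and with a Brownian motion $\tilde W$. We claim that Lemma~\ref{local} applies to $(\xi^\eps,\tilde W)$, where $\xi^\eps=\eta^{-1}(Z-\gamma^\eps)$ is conditioned on $\xi_1^\eps=0$.

The It\^o coefficients of $\xi^\eps$ are uniformly bounded at the origin and have uniformly bounded derivatives of each positive order. They converge locally uniformly to those of
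\begin{equation}\label{lin}
\mathrm d\xi_t=\nabla V(t,\gamma_t)\xi_t\dd t+\sum_iY_i(t,\gamma_t)\dd\tilde W^i_t\;,\qquad\xi_0=0\;.
\end{equation}
So only the Malliavin matrix $\Lambda^\eps$ of $\xi_1^\eps$ needs attention. Let $\xi[l]$ solve~\eqref{lin} with $l_t\dd t$ in place of $\mathrm d\tilde W_t$. The Volterra map
\begin{equation}\label{volt}
k\mapsto l=k-\nabla u(\cdot,\gamma)v(k)
\end{equation}
is a bijection of $H$, and $\xi[l]=v(k)$. Since $h$ is regular, the covariance of $\xi_1$ is invertible.

With $J$ the Jacobian of $Z$, we have
\[
\Lambda^\eps=\sum_i\int_0^1\big(J_1J_t^{-1}Y_i^\eps(t,Z_t)\big)^{\otimes2}\dd t\;.
\]
In every $L^q$, this differs by $O(\eta)$ from its deterministic counterpart along $\gamma^\eps$, which tends to the covariance of $\xi_1$. Hence, for some $C$, we have $\tilde\pr(\|(\Lambda^\eps)^{-1}\|>C)=O(\eta^q)$ for all $q$. Next, $[u_iY_i,U]=u_i[Y_i,U]-(Uu_i)Y_i$, so replacing $Y_0$ by $V$ does not change the span of the brackets of length at most $L$. Thus Lemma~\ref{mall} applies with $\kappa=c\eta^{2L}$, and each moment of $(\Lambda^\eps)^{-1}$ is bounded by a power of $1/\eta$. By the Cauchy--Schwarz inequality, these two estimates show that all its moments are bounded. This proves the claim. We write $N^\eps\to N$ for the resulting measures, and note that $N\neq0$.

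\emph{Step 3. Proof of (a).} Let $h$ be a regular minimal control. Perturbing $h$ in $d$ smooth directions on which $\mathrm dG(h)$ is invertible, we find controls $h^\eps$, converging smoothly to $h$, which drive $Y^\eps$ from $a_\eps$ to $b_\eps$. Take $u^\eps(t,z)=h_t^\eps$. Integration by parts gives
\[
\frac{\mathrm d\pr}{\mathrm d\tilde\pr}\ge\exp\Big(-\frac{\|h^\eps\|^2}{2\eta^2}-\frac C\eta\|\tilde W\|_\infty\Big)\;.
\]
Choose a continuous function $\chi$ of $(\xi,\tilde W)$, with values in $[0,1]$ and bounded support, such that $N(\chi)>0$. On its support $Z$ stays in the fixed ball. Therefore
\[
\bar p_\eps\ge\eta^{-d}\exp\Big(-\frac{\|h^\eps\|^2}{2\eta^2}-\frac{C'}\eta\Big)N^\eps(\chi)\;.
\]
So $\liminf\eta^2\log\bar p_\eps\ge-I$, and (a) follows from~\eqref{upper}.

\emph{Step 4. Proof of (b).} Take $u^\eps$ from Lemma~\ref{HJ}, multiplied by a cut-off function which equals one on a smaller tube. On the event that $Z$ stays in this tube, It\^o's formula and~\eqref{hj} give
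\[
\frac{\mathrm d\pr}{\mathrm d\tilde\pr}=\exp\Big(-\frac{S^\eps(1,Z_1)-S^\eps(0,a_\eps)}{\eta^2}\Big)\Theta^\eps(Z)\;,
\]
where
\[
\Theta^\eps(\omega)=\exp\Big(\frac12\sum_i\int_0^1(Y_i^\eps u_i^\eps)(t,\omega_t)\dd t\Big)\;.
\]
At $Z_1=b_\eps$ the first factor is the constant $\exp(-I_\eps/\eta^2)$. Let $\chi$ be continuous with values in $[0,1]$, equal to one near $\gamma$, and zero on paths which leave the smaller tube. For bounded continuous $f$ we obtain
\[
M^\eps\big(\chi(Z)f(\xi^\eps)\big)=\eta^{-d}e^{-I_\eps/\eta^2}\int f(\xi)\,(\chi\Theta^\eps)(\gamma^\eps+\eta\xi)\dd N^\eps\;.
\]
The functions $\xi\mapsto(\chi\Theta^\eps)(\gamma^\eps+\eta\xi)$ are uniformly bounded and converge, uniformly on bounded sets, to a constant $c'>0$. So the integral tends to $c'N(f)$. The contribution of $1-\chi$ is negligible by~\eqref{upper}, since $I_\eps\to I$.

This proves the formula for $\bar p_\eps$. It also proves convergence to the solution of~\eqref{lin} conditioned on $\xi_1=0$. For this Gaussian process, a linear functional $\ell$ has variance
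\[
\sup\{\ell(\xi[l])^2\colon\|l\|\le1,\ \xi_1[l]=0\}\;.
\]
By~\eqref{volt} and~\eqref{square}, this equals~\eqref{defF}.
\end{proof}

Controls for $Y^\eps$ and for $(\eps X_0,X_1,\dots,X_m)$ differ by the factor $\eta/\sqrt\eps$. Hence $\phi^\eps_t=\Psi_t^\eps(\gamma^\eps_t)$, and the energy $E_\eps$ of $\phi^\eps$ satisfies $E_\eps/\eps=I_\eps/\eta^2$.

\begin{lemma}\label{graded}
Let $\lo$ be graded. Then $\lo$ and $Y=(\hat X_0,X_1,\dots,X_m)$ satisfy the weak H\"ormander condition. For $Y$, every control is regular on every time interval of positive length, and $I<\infty$ for all $x,y$.
\end{lemma}

\begin{proof}
The $k$th block of $X_0$ depends only on $x^{k-1},\dots,x^n$. By induction, the blocks of $\operatorname{ad}_{X_0}^{k-1}X_i$ beyond the $k$th vanish, and the $k$th is the $i$th column of $\pm A_k\cdots A_2\sigma$. This matrix is onto, which gives the H\"ormander condition. The same applies to $\hat X_0$.

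Suppose that a solution $(\lambda^1,\dots,\lambda^n)$ of the adjoint equation annihilates $X_1,\dots,X_m$ on an interval. Then $\lambda^1=0$ there. If $\lambda^1,\dots,\lambda^k$ vanish and $k<n$, the $k$th block of the adjoint equation reads $0=-A_{k+1}^*\lambda^{k+1}$. So $\lambda^{k+1}=0$. Hence the solution vanishes, which is regularity.

Finally, join $x^n$ to $y^n$ by a smooth curve which is constant near both ends. Use right inverses of $A_n,\dots,A_2$ and $\sigma$ to solve the control equation successively for the blocks $n-1,\dots,1$ and for $h$. These blocks vanish near both ends, since every term of $\hat X_0$ has positive degree. So the path joins $a$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{LLN} and~\ref{CLT}]
Take $\Psi^\eps_t=\Delta_\eps^{-1}$ and $\eta=\eps^{n-1/2}$. Then $Y_i^\eps=X_i$ for $i\ge1$. The $k$th block of $Y_0^\eps$ is $\eps^{n-k+1}X_0^k(\Delta_\eps^{-1}z)$, which is a polynomial in $\eps$ with constant term $\hat X_0^k(z)$. Moreover $\Delta_\eps x\to a$, $\Delta_\eps y\to b$ and $\eta^{-1}\Delta_\eps=\eps^{-1/2}D_\eps^{-1}$. So Theorem~\ref{LLN} and Theorem~\ref{CLT}(a) follow from Lemma~\ref{graded}, Proposition~\ref{main} and~\eqref{mass}.

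For Theorem~\ref{CLT}(b), let $h$ be a minimal control whose path has midpoint $\zeta$. Both halves of $h$ are minimal and regular. Both pairs are confined, as we see by extending controls on $[0,\frac12]$ by zero and by preceding controls on $[\frac12,1]$ with $h$.

Replacing one half of $h$ by another minimal control gives a minimal control $h'$. On the half where $h'=h$, the difference of the two covector paths solves the adjoint equation and annihilates $X_1,\dots,X_m$. So it vanishes, and uniqueness for Hamilton's equations gives $h'=h$.

By~\eqref{hess}, the second variation of one half is the restriction of $Q$ to the controls $k$ supported in that half with $v_{1/2}(k)=v_1(k)=0$. Suppose that $Q(k)=0$ for such a $k$. Since $Q\ge0$ on $\ker\mathrm dG(h)$, the form $Q(k,\cdot)$ vanishes on this kernel. So it equals $\langle\mu,\mathrm dG(h)\,\cdot\,\rangle$ for some $\mu$. Let $(v_t,\mu_t)$ be the solution given by~(J). On the other half, $k=0$ and $v=0$. There $\mu_t$ solves the adjoint equation and annihilates $X_1,\dots,X_m$, so it is zero. Thus the whole solution vanishes and $k=0$. This shows that both pairs lie outside the cut locus.

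Given its midpoint, the bridge consists of two independent bridges. Lemma~\ref{HJ} and Proposition~\ref{main}(b) apply to both, after an affine change of time, along any sequence of rescaled midpoints converging to a point of $\mm_{1/2}$. By Theorem~\ref{LLN} and Skorokhod's representation theorem, we may assume that $\Delta_\eps z^\eps_{1/2}$ converges almost surely to a point of $\mm_{1/2}$. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linear}]
In (a), $G$ is affine and onto. So every pair is confined, the minimal control is unique and $Q(k)=\|k\|^2$. Then~\eqref{defF} describes the stated conditioned process.

For (b), if $y^n=x^n$, then $a=b$ is a zero of $\hat X_0$. This pair is confined, the only minimal control is $h=0$, and $Q(k)=\|k\|^2$. Apply Lemma~\ref{HJ} with $Y^\eps=Y$, $a_\eps=a$ and $b_\eps\to a$. The minimal control is unique and tends to zero, so the pair $(a,b_\eps)$ is confined. The multiplier also tends to zero, so the second variation stays positive definite.
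\end{proof}

It remains to show that~\eqref{chart} is a rescaling. We follow Bella\"iche's argument~\cite{Bel}, in space-time and with real weights. Graded approximations along a trajectory go back to Bianchini and Stefani~\cite{BS}.

\begin{lemma}\label{nilp}
The charts~\eqref{chart} form a rescaling with $\eta=\eps^{1/2-\theta}$. The $j$th components of $Y_0,\dots,Y_m$ are polynomials in $t$ and in the variables $z_l$ with $w_l<w_j$.
\end{lemma}

\begin{proof}
Work on $\R\times\R^d$ near $o=(0,x)$. Set $U_0=\pt_t+X_0$ and $w_0=1$. Let $\mathfrak g^w$ be the real span of $U_0,X_1,\dots,X_m$ and their brackets, restricted to weight at most $w$. Then $[\mathfrak g^w,\mathfrak g^{w'}]\subset\mathfrak g^{w+w'}$, and the values of $\mathfrak g^w$ at $o$ are spanned by the $U_j(o)$ with $0\le j\le d$ and $w_j\le w$. In the coordinates $(z_0,z_1,\dots,z_d)$ given by $(z_0,\Psi^1_{z_0}(z))$, we have $U_j(o)=\pt_j$ and
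\[
\pt^\alpha f(0)=U^\alpha f(o)\;,\qquad\text{where }U^\alpha=U_0^{\alpha_0}U_1^{\alpha_1}\cdots U_d^{\alpha_d}\;.
\]

Let $V_i\in\mathfrak g^{s_i}$. We claim that $f\mapsto V_1\cdots V_kf(o)$ is a linear combination of the functionals $U^\alpha f(o)$ with $\sum_jw_j\alpha_j\le\sum_is_i$. Use induction on $k$. Exchanging two adjacent factors changes the product by a shorter one of the same total weight. The leftmost factor is evaluated at $o$, so it may be replaced by a constant linear combination of fields $U_j$ of no greater weight. Moving each factor to the left in turn and then sorting proves the claim.

Consequently, if $V\in\mathfrak g^w$, then $U^\alpha Vz_j(o)=0$ whenever $\sum_lw_l\alpha_l<w_j-w$. So the Taylor series of $Vz_j$ contains only monomials of weight at least $w_j-w$. In the chart~\eqref{chart}, the $j$th component of $\eps^wV$ is
\[
\eps^{w-w_j}(Vz_j)(\eps t,\eps^{w_1}z_1,\dots,\eps^{w_d}z_d)\;.
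\]
By Taylor's theorem, it converges locally uniformly, with all derivatives, to the part of weight $w_j-w$ of that series. Taking $V=U_0$ and $V=X_i$ gives $Y$ and its stated form.

For $j\ge1$, the limit of $\eps^{w_j}U_j$ is the corresponding bracket of the limit fields. Its $l$th component vanishes if $w_l<w_j$ and equals $\delta_{jl}$ if $w_l=w_j$. So these brackets span $\R^d$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{nilp}, the equations for $Y$ are solved by successive integrations. So the limit diffusion does not explode, and every pair with $I<\infty$ is confined. Furthermore,
\[
|\det\mathrm d\Psi_1^\eps(b_\eps)|\sim\eps^{w_1+\dots+w_d}|\det(U_1(x),\dots,U_d(x))|\;.
\]
In view of~\eqref{mass}, part (a) is Lemma~\ref{exist} and part (b) is Proposition~\ref{main}.
\end{proof}

\section{Illustrating examples}\label{sec:ex}

Throughout, $s(t)=3t^2-2t^3$.

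\subsection{Langevin diffusion of a Riemannian metric}
Let $g$ be a complete metric on $\R^l$, with Christoffel symbols $\Gamma$, and let $\sigma$ be a smooth square matrix with $\sigma\sigma^*=g^{-1}$. For any smooth force $f$ and friction matrix $M$, consider
\[
\mathrm dv=\big(-\Gamma_q(v,v)+M(q)v+f(q)\big)\dd t+\sigma(q)\dd W\;,\qquad\mathrm dq=v\dd t\;.
\]
This is graded with $n=2$ and $(x^1,x^2)=(v,q)$. The limit problem is to minimise $\frac12\int_0^1|\nabla_t\dot q|^2\dd t$ over curves from $q_0$ to $q_1$ whose velocity vanishes at both ends. Since $|\dot q_t|\le\|h\|$, every pair is confined.

Set $w=\ddot s/\dot s$, so that $\dot w+w^2=-12/\dot s$, and write $q=c\circ s$. Integration by parts, justified by Hardy's inequality, gives
\begin{equation}\label{cubic}
\frac12\int_0^1|\nabla_t\dot q|^2\dd t=\frac12\int_0^1|\nabla_t\dot q-w\dot q|^2\dd t+6\int_0^1|c'(s)|^2\dd s\;.
\end{equation}
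The first term on the right vanishes if $c$ is a geodesic. So the minimal paths are exactly the minimal geodesics run with the clock $s(t)$. By Theorem~\ref{LLN}, for all initial and final positions and velocities,
\[
\eps^3\log p\big(\eps,(v_0,q_0),(v_1,q_1)\big)\to-6\dist_g(q_0,q_1)^2\;.
\]
Differentiating~\eqref{cubic} twice along a variation $\xi$ of $q$ yields
\[
Q=\int_0^1\left|\nabla_t^2\xi-w\nabla_t\xi+R(\xi,\dot q)\dot q\right|^2\dd t+12\operatorname{Ind}_c(\xi\circ s^{-1})\;,
\]
where $R$ is the curvature tensor and $\operatorname{Ind}_c$ is the index form of $c$. If $q_0$ and $q_1$ are not conjugate along $c$, then $Q$ is positive definite. If a Jacobi field $J$ vanishes at both ends, then $\xi=J\circ s$ makes both terms zero. Hence the cut locus in Theorem~\ref{CLT} is exactly the Riemannian one. Outside it, the velocity and the position have Gaussian fluctuations of orders $\eps^{1/2}$ and $\eps^{3/2}$. Their law involves the curvature, but not $f$, $M$, $v_0$ or $v_1$.

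\subsection{A quadratic force}\label{sec:quad}
Consider the graded diffusion
\[
\mathrm dv=\mathrm dW^1\;,\qquad\mathrm du=v^2\dd t+\mathrm dW^2\;,\qquad\mathrm dq=u\dd t\;,
\]
with $x^1=(v,u)$ and $x^2=q$. Every pair is confined, and the limit energy is $\frac12\int_0^1(\dot v^2+(\ddot q-v^2)^2)\dd t$. Let $\alpha=q_1-q_0$. At the critical path $v=0$, $q=q_0+\alpha s$, the second variation in the direction $(\nu,\xi)$ of $(v,q)$ is
\[
\int_0^1\left(\dot\nu^2-12\alpha(1-2t)\nu^2+\ddot\xi^2\right)\dd t\;.
\]
For small $\alpha$ the minimal path is unique, so by the symmetry $v\mapsto-v$ it is this one. Thus the limit $F$ depends on $\alpha$, unlike the limit in Corollary~\ref{linear}(a). For large $|\alpha|$ the form takes negative values. Then every minimal path has $v\ne0$, and the minimal paths come in pairs. So an open set of endpoints $(x,y)$ gives pairs in the cut locus, where Theorem~\ref{CLT}(b) still applies.

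\subsection{Chains with general smooth coefficients}
Suppose that only the first blocks of $X_1,\dots,X_m$ are non-zero and that they span $\R^{r_1}$ everywhere. Suppose that, for $k\ge2$, the block $X_0^k$ depends only on $x^{k-1},\dots,x^n$ and has a surjective derivative in $x^{k-1}$. No polynomial structure is assumed. Let $\vartheta_t=\exp(tX_0)(x)$, and take any final points with
\[
\delta_\eps=|D_\eps^{-1}(y_\eps-\vartheta_\eps)|\to0\;.
\]
Set $\lambda_\eps=\max(\delta_\eps,\eps^{1/4})$. Then $\Psi_t^\eps(z)=\vartheta_{\eps t}+\lambda_\eps D_\eps z$ is a rescaling with $\eta=\sqrt\eps/\lambda_\eps\to0$. Its limit system is linear: $B=(X_1(x),\dots,X_m(x))$, and the only non-zero blocks of $\hat A$ are the derivatives of $X_0^k$ in $x^{k-1}$ at $x$. The points $b_\eps$ are bounded, so Proposition~\ref{main}(b) applies along subsequences, with a limit which does not depend on $b$. Hence $\eps^{-1/2}D_\eps^{-1}(z^\eps-\phi^\eps)$ converges weakly to the process in Corollary~\ref{linear}(a). The limit of~\cite{model} therefore holds for all such chains in the whole range $\delta_\eps=o(1)$, whereas typical endpoints have $\delta_\eps=O(\sqrt\eps)$.

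\subsection{A bounded force with no law of large numbers}
Let $\eps_j=2^{-10^j}$. Choose smooth functions $f,g\colon\R\to[0,1]$ with bounded derivatives of all orders, as follows. We take $f=0$ on $(-\infty,2]$ and $f=1$ on $[3,\infty)$. On the widely separated intervals $[\eps_j^{-1/4},\eps_j^{-2}]$, we take $g=0$ for odd $j$ and $g=1$ for even $j$. Consider
\begin{gather*}
\mathrm dv=\mathrm dW^0\;,\qquad\mathrm du_1=f(v)g(u_2)\dd t+\mathrm dW^1\;,\qquad\mathrm du_2=\mathrm dW^2\;,\\
\mathrm dq_1=u_1\dd t\;,\qquad\mathrm dq_2=u_2\dd t\;.
\end{gather*}
This diffusion has the form required in Theorem~\ref{counter}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $\alpha_i$ be the increment of $q_i$ from $x$ to $y$. We consider the open set where the $v$-coordinates of $x$ and $y$ lie in $(-1,1)$, $\alpha_2>0$, and $\alpha_1$ exceeds an absolute constant chosen below.

For the process $x^\eps$, write $\Theta_t=f(v_t)g(u_{2,t})$. Given $(v,u_2,q_2)$, the final value of $(u_1,q_1)$ is Gaussian. Its covariance, and the shift of its mean caused by the force, are
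\[
\begin{pmatrix}\eps&\eps^2/2\\ \eps^2/2&\eps^3/3\end{pmatrix}
\quad\text{and}\quad
\Big(\eps\int_0^1\Theta_t\dd t,\ \eps^2\int_0^1(1-t)\Theta_t\dd t\Big)\;.
\]
Let $\pr_0$ be the law of the bridge without force. Taking the ratio of the two Gaussian densities, we see that under the true bridge the law of $(v,u_2,q_2)$ has a density with respect to $\pr_0$ proportional to
\[
\varrho=\exp\Big(\frac{6\alpha_1}\eps\int_0^1(1-2t)\Theta_t\dd t+O(1)\Big)\;.
\]
The error term has a deterministic bound, and $\varrho=1$ if $\Theta\equiv0$. Under $\pr_0$, the process $v$ is a Brownian bridge with variance parameter $\eps$. It is independent of
\[
u_{2,t}=6\alpha_2t(1-t)/\eps+O(1)+\sqrt\eps\,\xi_t\;,
\]
where $\xi$ is a continuous centred Gaussian process whose law does not depend on $\eps$, see~\cite[Section~4.1]{model}.

Let $E=\{\max v>2\}$. Since $\varrho=1$ off $E$, the bridge gives $E$ the probability
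\[
\pi(\eps)=\frac{\E_0[\varrho;E]}{\E_0[\varrho;E]+\pr_0(E^c)}\;,\qquad\text{where }\pr_0(E)\le e^{-c/\eps}\;.
\]
The function $\pi$ is continuous on $(0,1]$ by dominated convergence, as $\max v$ has no atom at $2$. The event $E'=\{\|\xi\|_\infty\le\eps^{-3/4}\}$ fails with $\pr_0$-probability at most $\exp(-c\eps^{-3/2})$. On $E'$, we have $u_{2,t}\in[\eps^{-1/4},\eps^{-2}]$ unless $t$ is within $C\eps^{3/4}$ of $0$ or $1$.

Let $\eps=\eps_j$ with $j$ odd. Then $\varrho\le\exp(C\eps^{-1/4})$ on $E'$, and $\varrho\le e^{C/\eps}$ always. Hence $\E_0[\varrho;E]\to0$, and $\pi(\eps_j)\to0$ along odd $j$.

Let $\eps=\eps_j$ with $j$ even. Join the endpoints of $v$ by a piecewise linear path $\omega$ with $\omega\ge4$ on $[\frac18,\frac38]$ and $\omega\le1$ on $[\frac12,1]$. We can choose its energy below an absolute constant $C_0$. By the Cameron--Martin formula, $\pr_0(\|v-\omega\|_\infty<1)\ge e^{-(C_0+1)/\eps}$ for small $\eps$. On the intersection of this event with $E'$, the event $E$ occurs and
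\[
\int_0^1(1-2t)\Theta_t\dd t\ge\int_{1/8}^{3/8}(1-2t)\dd t=\frac18\;.
\]
If $\frac34\alpha_1>C_0+1$, it follows that $\E_0[\varrho;E]\to\infty$. So $\pi(\eps_j)\to1$ along even $j$.

By continuity, there is a sequence $\eps\to0$ with $\pi(\eps)=\frac12$. The bridge gives the event $\{\frac32<\max v\le2\}$ a probability of at most $\pr_0(\max v>\frac32)/\pr_0(E^c)$, which tends to zero. So along this sequence each of the events $\{\max v\le\frac32\}$ and $\{\max v>2\}$ has limiting probability $\frac12$. If $\|z^\eps-\varphi^\eps\|_\infty\to0$ in probability for deterministic paths $\varphi^\eps$, then $\max v$ would concentrate about a deterministic number. This is a contradiction.
\end{proof}

\end{document}
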